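\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\SHIFT}{\mathrm{SHIFT}}
\newcommand{\REF}{\mathrm{REF}}
\newcommand{\Not}{\mathit{Not}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\NP}{\mathrm{NP}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{{\bf A Short Proof that Automating Resolution is NP-Hard}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Atserias and M\"uller that it
is NP-hard to tell formulas with Resolution refutations of polynomial
length from formulas that require exponential length. The reduction
uses three types of clauses, which say that a small table of
falsifying assignments is closed under shifts. Its analysis is a
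one-step width argument followed by the classical size-width
trade-off, with no relativization, lifting or random restrictions. A
variant of the formula improves the inapproximability factor for
formulas of size~$r$ from $2^{r^{1/2-\epsilon}}$ to
$2^{r^{1-\epsilon}}$, where the exponent is optimal.
\end{abstract}

\section{Introduction}

How hard is it to find a Resolution refutation that is not much longer
than necessary? For a CNF formula~$G$, let $r(G)$ be its size and
$s(G)$ the least length of a Resolution refutation of it. Resolution
is \emph{automatizable in time~$\tau$} if some algorithm refutes every
unsatisfiable~$G$ within $\tau(r(G)+s(G))$ steps~\cite{bpr}. Write QP
and SUBEXP for deterministic time $2^{(\log n)^{O(1)}}$ and
$2^{n^{o(1)}}$. Atserias and M\"uller~\cite{am} answered the question
under optimal assumptions:

\begin{theorem}\label{thm:main}\
\begin{enumerate}\itemsep=0pt
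\item If Resolution is automatizable in subexponential time, then
  $\NP\subseteq\mathrm{SUBEXP}$.
\item If it is automatizable in quasi-polynomial time, then
  $\NP\subseteq\mathrm{QP}$.
\item If it is automatizable in polynomial time, then $\NP=\mathrm{P}$.
\end{enumerate}
\end{theorem}

They obtained all three statements from one gap reduction. We state it
with the best constants given in their paper.

\begin{theorem}\label{thm:gap}
Let $c>1$ and $d>2$. From a 3-CNF formula~$F$ one can compute in
polynomial time a CNF formula~$G(F)$, of size~$r$ say, such that
\begin{enumerate}\itemsep=0pt
\item[(a)] $s(G(F))<r^c$ when $F$ is satisfiable;
\item[(b)] $s(G(F))>2^{r^{1/d}}$ when $F$ is unsatisfiable.
\end{enumerate}
\end{theorem}

In this paper we prove both theorems anew. The only outside result we
use is the size-width trade-off of Ben-Sasson and
Wigderson~\cite{bw}, which holds for all CNF formulas and whose short
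proof we include.

\paragraph{Proof idea}
Consider a table with $q$ rows, each holding a string of $n$ bits that
falsifies~$F$. A row holding $x_1\cdots x_n$ has two pointers, which
must lead to rows holding $0x_1\cdots x_{n-1}$ and
$1x_1\cdots x_{n-1}$. By following $n$ pointers we can spell any
string, so there is no such table when $q<2^n$. The formula~$G(F)$
asserts that there is one, for a polynomially large~$q$.

If $F$ is satisfiable, then a specific string is missing from the
table, and Resolution gets a contradiction by retracing the $n$ steps
that spell it. If $F$ is unsatisfiable, then every string falsifies
it, and the table fails only for lack of room. A narrow refutation
cannot notice this: whenever it asks about a new pointer, we write the
required string into a row that it is not looking at. This gives a
width lower bound that is linear in~$q$, up to a factor depending
only on~$F$. With pointers written in binary, the number of variables
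is also nearly linear in~$q$. For large enough~$q$ the width thus far
exceeds the square root of the number of variables, and the trade-off
gives an exponential lower bound on length.

\paragraph{History of the problem}
Iwama~\cite{iwama} showed that computing $s(G)$ is NP-hard, and
Alekhnovich et al.~\cite{abmp} that approximating it within a factor
$2^{\log^{1-o(1)}r}$ is too. Alekhnovich and Razborov~\cite{ar} ruled
out polynomial-time automatization under an assumption from
parameterized complexity.

The reduction of Atserias and M\"uller~\cite{am} is built on a formula
$\REF(F,s)$ stating that $F$ has a refutation of length~$s$.
Pudl\'ak~\cite{pudlak} had shown that it is easy to refute when $F$ is
satisfiable. For unsatisfiable~$F$, they bound from below the number of
lines of the alleged refutation that some clause must mention, by a
comparison with the full binary tree refutation. They then relativize
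the formula and apply a random restriction to get a bound on length.
Garl\'ik~\cite{garlik} dispensed with relativization by means of a
more elaborate random restriction.

The simplest earlier proof we know is that of de Rezende et
al.~\cite{dgnprs}. It encodes pointers in binary, gets the bound on
mentioned lines (\emph{block-width}) by a reduction from a weak
pigeonhole principle, and then lifts block-width to length by
composing with a gadget and restricting at random. Arteche et
al.\ replaced the random restriction by a greedy one in the style of
\cite{cei,bw}, see~\cite{pap}, and later by one with limited
independence~\cite{papfrege}. Cavalar et al.~\cite{cdgs} point out
that the binary encoding has a gap in ordinary width, and use a
variant of it to prove hardness of monotone learning. The recent
preprint~\cite{wphp} also relates Resolution lower bounds to the weak
pigeonhole principle; we know it only in excerpts and do not compare
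with it.

Our formula descends from~$\REF$, and several ideas are borrowed. The
plan of the reduction is from~\cite{am}, the use of a satisfying
assignment as a guide from~\cite{pudlak}, and binary pointers
from~\cite{dgnprs}. The width argument is an adversary argument of the
usual kind~\cite{ad}, and iterating a doubling map is familiar from
work on the weak pigeonhole principle~\cite{pww}. We add two
observations. First, the formula need not describe a refutation: one
closure condition on a set of strings is enough, and then the width
bound needs no auxiliary tree, layers or pigeonhole reduction. Second,
with enough rows the trade-off applies as it stands, so that
block-width, the modified formula and the restriction tailored to it
can all be dropped.

\paragraph{Outline}
Section~\ref{sec:prelim} fixes notation and states the trade-off.
Section~\ref{sec:tables} defines tables. Section~\ref{sec:shift}
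encodes them by clauses and proves the lower bound
(Lemma~\ref{lem:lower}) and the upper bound (Lemma~\ref{lem:upper}).
Section~\ref{sec:hardness} completes the proofs of
Theorems~\ref{thm:gap} and~\ref{thm:main}.
Section~\ref{sec:conclusions}, on which nothing else depends, improves
$d>2$ to $d>1$. Appendix~\ref{sec:appendix} proves the trade-off.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$. For a variable~$Z$ and a bit~$a$, the
literal that is true when $Z$ has value~$a$ is written $(Z=a)$, and
its negation $(Z\ne a)$. For a tuple $Z=(Z_1,\ldots,Z_k)$ and
$z\in\bits^k$, we write $(Z\ne z)$ for
$(Z_1\ne z_1)\vee\cdots\vee(Z_k\ne z_k)$. A \emph{clause} is a set of
literals without a complementary pair; tautological clauses in an
input formula are discarded. The \emph{size} of a clause is its number
of literals, and the size of a CNF formula is the total size of its
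clauses.

A \emph{weakening} of a clause is a clause containing it. A \emph{cut}
on~$Z$ derives the \emph{resolvent} $A\vee B$ from $A\vee(Z=1)$ and
$B\vee(Z=0)$. As in~\cite{am}, a \emph{proof} from~$G$ is a sequence
of clauses, its \emph{lines}, each a weakening either of a clause
of~$G$ or of a resolvent of two earlier lines. It is a
\emph{refutation} if its last line is empty. Its \emph{length} is the
number of lines and its \emph{width} is the largest size of a line.

Fixing the value of a variable deletes the satisfied clauses and
removes the falsified literal from the others. This turns a refutation
of~$G$ into a refutation of the restricted formula. In particular, we
may assume that refutations of~$G$ use only variables of~$G$.

\begin{lemma}[Ben-Sasson and Wigderson \cite{bw}]\label{lem:bw}
Let $G$ be a CNF formula with at most $N$ variables and clauses of
size at most~$k$. If $G$ has a refutation of length~$s$, then it has
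one of width at most $k+2+\sqrt{8N\ln s}$.
\end{lemma}

\section{Tables of falsifying assignments}\label{sec:tables}

Fix a CNF formula~$F$ with $m\ge1$ clauses over the variables
$X_1,\ldots,X_n$, and a number $q=2^\ell$ with $\ell\ge1$. We identify
assignments to these variables with strings in~$\bits^n$. The $q$
elements of $U:=\bits^\ell$ are called \emph{rows}, and the pairs
$(u,b)\in U\times\bits$ are called \emph{pointers}; the \emph{source}
of $(u,b)$ is~$u$. Deal out the clauses of~$F$ to the rows in
rotation, and let $C_u$ be the clause that row~$u$ receives. Every
clause goes to at least $\lfloor q/m\rfloor$ rows.

A \emph{table} gives each row~$u$ a string $x_u\in\bits^n$ and each
pointer a row as its \emph{target}. For $x\in\bits^n$ and $b\in\bits$,
let $\sigma_b(x):=bx_1\cdots x_{n-1}$. We say that
\begin{itemize}\itemsep=0pt
\item the table is \emph{legal} if $x_u$ falsifies $C_u$ for every
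  row~$u$;
\item a pointer $(u,b)$ with target~$v$ is \emph{correct} if
  $x_v=\sigma_b(x_u)$.
\end{itemize}
Legal tables exist, because no clause is tautological. If all pointers
of a table are correct, then its strings are closed under $\sigma_0$
and~$\sigma_1$, so they include all of~$\bits^n$ and $q\ge2^n$.

\section{The formula SHIFT}\label{sec:shift}

The formula $\SHIFT(F,q)$ says that a table is legal and that all its
pointers are correct. It has $q(n+2\ell)$ variables:
\begin{itemize}\itemsep=0pt
\item $X[u,i]$ for $u\in U$ and $i\in[n]$, the $i$-th bit of~$x_u$;
\item a tuple $P[u,b]$ of $\ell$ variables for each pointer $(u,b)$,
  the bits of its target.
\end{itemize}
Thus tables are the same thing as total assignments. The clauses are,
for all $u,v\in U$ and $a,b\in\bits$:
\begin{center}
\begin{tabular}{lll}
(A1) & $(X[u,i]\ne a)$ & if $(X_i=a)$ is a literal of $C_u$,\\[2pt]
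(A2) & $(P[u,b]\ne v)\vee(X[v,1]=b)$, & \\[2pt]
(A3) & $(P[u,b]\ne v)\vee(X[u,i]\ne a)\vee(X[v,i+1]=a)$ & for $i\in[n-1]$.
\end{tabular}
\end{center}
A table satisfies (A1) exactly when it is legal. It satisfies the
clauses (A2) and (A3) of a pointer exactly when that pointer is
correct. So the formula is unsatisfiable whenever $q<2^n$.

We begin with the lower bound.

\begin{lemma}\label{lem:lower}
Let $w\ge0$ be an integer with $q\ge(2w+2)m$. If $F$ is unsatisfiable,
then every refutation of $\SHIFT(F,q)$ has width greater than~$w$.
\end{lemma}

\begin{proof}
A clause \emph{mentions} the pointer $(u,b)$ if it contains a variable
of $P[u,b]$. A \emph{witness} for a clause~$D$ is a legal table that
falsifies~$D$ and in which every pointer mentioned by~$D$ is correct.
Any legal table is a witness for the empty clause. No weakening of a
clause of $\SHIFT(F,q)$ has a witness: (A1) holds in legal tables, and
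a clause (A2) or (A3) holds when the pointer it mentions is correct.

Suppose there is a refutation of width at most~$w$. Let $D$ be its
first line that has a witness, and let $\alpha$ be one. Then $D$ is a
weakening of the resolvent of two earlier lines on some variable~$Z$.
We claim that, if $Z$ belongs to a pointer $(u,b)$, then $\alpha$ can
be chosen so that this pointer is correct too.

There is nothing to do if $D$ mentions $(u,b)$, so assume it does not.
Call a row~$v$ \emph{busy} if $v=u$, or some $X[v,i]$ occurs in~$D$,
or $v$ is the source or the target in~$\alpha$ of a pointer mentioned
by~$D$. Each literal of~$D$ accounts for at most two rows, so at most
$2w+1$ rows are busy. Since $F$ is unsatisfiable, the string
$\sigma_b(x_u)$ falsifies some clause of~$F$. At least $2w+2$ rows
received this clause, so one of them, $v$, is not busy. Overwrite
$x_v$ with $\sigma_b(x_u)$ and make $v$ the target of $(u,b)$. The
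table is still legal, and $(u,b)$ is now correct. We have not touched
the variables of~$D$, the pointers it mentions, or the strings at
their two ends. So the table is still a witness for~$D$, and the claim
is proved.

Since $\alpha$ falsifies~$D$, it falsifies one of the two premises.
Every variable of that premise is $Z$ or occurs in~$D$, so all the
pointers it mentions are correct in~$\alpha$. Thus an earlier line
than~$D$ has a witness, a contradiction.
\end{proof}

Next we prove the upper bound.

\begin{lemma}\label{lem:upper}
If $F$ is satisfiable, then $\SHIFT(F,q)$ has a refutation of length
$O(n^2q^2)$.
\end{lemma}

\begin{proof}
For a row~$u$ and a string~$z$ of length $k\le n$, the clause
\[
\Not(u,z)\ :=\ (X[u,1]\ne z_1)\vee\cdots\vee(X[u,k]\ne z_k)
\]
says that $x_u$ does not begin with~$z$. Let $y\in\bits^n$
satisfy~$F$. We derive $\Not(u,z)$ for all rows~$u$ and all
suffixes~$z$ of~$y$, from the longest suffix to the shortest. The
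empty suffix gives the empty clause.

Each $C_u$ contains a literal $(X_i=y_i)$, so $\Not(u,y)$ is a
weakening of a clause~(A1). Now suppose that $z$ has length $k<n$ and
that $\Not(v,bz)$ has been derived for all~$v$. Fix~$u$. For each~$v$,
cut $\Not(v,bz)$ with (A2) on $X[v,1]$, and then, for $i=1,\ldots,k$
in this order, with (A3) for $a=z_i$ on $X[v,i+1]$. (In this order no
tautology arises, even if $u=v$.) The result is
\[
(P[u,b]\ne v)\vee\Not(u,z).
\]
As $v$ ranges over all of $\bits^\ell$, a binary tree of $q-1$ cuts on
the variables of $P[u,b]$ derives $\Not(u,z)$ from these $q$ clauses.

There are $n$ rounds of $O(nq^2)$ cuts each, and $O(nq^2)$ initial
lines.
\end{proof}

\section{Proofs of the hardness results}\label{sec:hardness}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Fix an integer $t\ge5$ so large that
\[
\frac{2t+3}{2t+1}\le c\qquad\text{and}\qquad\frac{2t+2}{t-4}\le d.
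\]
We may assume that $F$ has at least one clause, by adding a unit
clause in a new variable. Let $n$ be the least power of two that is at
least the number of variables of~$F$, the number of its clauses, and a
large constant depending on~$t$. View $F$ as a formula over
$X_1,\ldots,X_n$, and put
\[
q:=n^t,\qquad G(F):=\SHIFT(F,q).
\]
This is computable in polynomial time. It has at most $2n^{t+1}$
variables and clauses of size at most $\ell+2$, where
$\ell=t\log_2n$. Its size is $r=\Theta(nq^2\ell)$, so
$n^{2t+1}\le r\le n^{2t+2}$. As $q<2^n$, it is unsatisfiable. Write
$s=s(G(F))$.

If $F$ is satisfiable, Lemma~\ref{lem:upper} gives $s=O(n^{2t+2})$, so
$s<n^{2t+3}\le r^c$.

If $F$ is unsatisfiable, Lemma~\ref{lem:lower} with $w=n^{t-1}/2-1$
and Lemma~\ref{lem:bw} give
\[
n^{t-1}/2\ \le\ \ell+4+\sqrt{16\,n^{t+1}\ln s}.
\]
Hence $\ln s=\Omega(n^{t-3})$, so $s>2^{n^{t-4}}\ge2^{r^{1/d}}$.
\end{proof}

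As in~\cite{am}, time bounds are understood to be non-decreasing and
time-constructible.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose an algorithm automates Resolution in time
$\tau(k)\le2^{k^{o(1)}}$. Take the map~$G$ above for $c=2$ and $d=3$.
Given a 3-CNF formula~$F$, compute $G(F)$ and its size~$r$. Run the
algorithm on $G(F)$ for $\tau(r+r^2)$ steps, and accept if it halts.
If $F$ is satisfiable, it halts by~(a). If $F$ is unsatisfiable, then
by~(b) it must write more than $2^{r^{1/3}}$ lines. This exceeds
$\tau(r+r^2)$ for large~$r$, and we can make $r$ large through the
constant in the choice of~$n$. So we have decided 3-SAT in time
polynomial in $r+\tau(r+r^2)$. This time is subexponential,
quasi-polynomial or polynomial in the size of~$F$ whenever $\tau$ is,
and the three classes are closed under polynomial-time reductions.
\end{proof}

\section{Concluding remarks}\label{sec:conclusions}

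The bound $d>2$ arises because a pointer may lead to any row, which
makes the size of the formula quadratic in the number of rows. We show
that allowing fewer targets removes the loss. Pointers restricted to a
sparse graph appear, for other purposes, in~\cite{dr,cdgs}; for us a
grid is enough.

\begin{theorem}\label{thm:opt}
Theorem~\ref{thm:gap} holds for all $c>1$ and $d>1$.
\end{theorem}

So $s(G)$ is NP-hard to approximate within $2^{r^{1-\epsilon}}$ for
every $\epsilon>0$. The exponent is optimal, since every unsatisfiable
formula of size~$r$ has a refutation of length less than~$2^{r+1}$.

\begin{proof}
Let $t\ge8$ be a power of two. Choose $n$ and $q=n^t=2^\ell$ as in
Section~\ref{sec:hardness}, and repeat clauses of~$F$ to get a list of
exactly~$n$. The set of rows is now $[q]^t$. A \emph{fibre} in
direction $i\in[t]$ is a set of $q$ rows that agree outside
coordinate~$i$. Identify the residues modulo~$tn$ with the pairs
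$(i,C)$ of a direction and an entry of the list. The \emph{colour}
$(i_u,C_u)$ of row~$u$ is the sum of its coordinates modulo~$tn$. Each
fibre contains each colour $4h$ times, where $h:=q/(4tn)$.

Call $v$ a \emph{neighbour} of~$u$ if $u$ lies on the fibre
through~$v$ in direction~$i_v$. A row has $q/t$ neighbours~$v$ for
each value of~$i_v$, so $q$ in all. Let the $q$ values of $P[u,b]$
name the neighbours of~$u$, and let $G(F)$ consist of (A1)--(A3) with
$v$ ranging over these. It has $O(n^{t^2+1})$ variables, clauses of
size at most $\ell+2$, and size $r$ between $n^{t^2+t+1}$ and
$n^{t^2+t+2}$. If $F$ is satisfiable, the proof of
Lemma~\ref{lem:upper} gives a refutation of length
$O(n^2q^{t+1})=O(n^{t^2+t+2})$. This is (a) for large~$t$.

Let $F$ be unsatisfiable, and fix a refutation of~$G(F)$. We use a
complexity measure in the manner of~\cite{bw}. A set~$S$ of rows
\emph{yields} a line~$D$ if $D$ holds in every legal table in which
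all pointers with source in~$S$ are correct. Let $\mu(D)$ be the least
size of such a set. It is at most~$1$ for a weakening of a clause
of~$G(F)$, and for any other line it is at most the sum of the values
of the two premises.

Let $S$ be a smallest set yielding~$D$. Let $M$ be the set of rows~$u$
such that $D$ contains a variable $X[u,i]$ or a variable of some
$P[u,b]$, and put $B:=S\cup M$. We claim that every fibre~$L$ through
a row $u\in S\setminus M$ contains more than $h$ rows of~$B$. Suppose
not, and let $i$ be the direction of~$L$. By minimality, some legal
table falsifies~$D$ while all pointers with source in
$S\setminus\{u\}$ are correct. If such a pointer has a target $v\in L$
with $i_v=i$, then its source lies in~$L$. So at most $3h$ rows
$v\in L$ with $i_v=i$ are such targets or belong to~$B$, and at least
$h\ge2$ rows of each colour $(i,C)$ remain. Using two of the remaining
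rows, we make both pointers of~$u$ correct as in
Lemma~\ref{lem:lower}. The new table shows that $S$ does not
yield~$D$, which proves the claim.

Let $u$ be uniformly distributed on~$B$, assumed non-empty. The
entropy of its $i$-th coordinate given all the others is the average
of $\log|B\cap L|$, where $L$ is the fibre through~$u$ in
direction~$i$. By the chain rule, these $t$ conditional entropies sum
to at most $\log|B|$; this is Han's inequality~\cite{han}. The claim
therefore gives $t(|B|-|M|)\log h\le|B|\log|B|$. With $W:=h^{t-1}$ we
conclude:
\begin{equation}\label{eq:iso}
\text{if }|B|\le W,\text{ then }|M|\ge|B|/t.
\end{equation}
For the empty clause, $M$ is empty and $S$ is not, so
$\mu(\emptyset)>W$. The first line~$D$ with $\mu(D)>W/4$ has
$\mu(D)\le W/2$. For this line either $|M|>W/2$, or \eqref{eq:iso}
applies and $|M|>W/(4t)$. So every refutation has width
$\Omega(W)=\Omega(n^{(t-1)^2})$. Lemma~\ref{lem:bw} gives
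$\ln s(G(F))=\Omega(n^{t^2-4t+1})$. Since $r\le n^{t^2+t+2}$, this is
(b) for large~$t$.
\end{proof}

Our reductions produce unsatisfiable formulas whether or not $F$ is
satisfiable. Like the reduction of~\cite{am}, they therefore say
nothing about \emph{weak} automatizability, the task of separating
satisfiable formulas from those with short refutations.

\appendix

\section{The size-width trade-off}\label{sec:appendix}

For completeness we reproduce the argument of~\cite{bw}, which builds
on~\cite{cei}.

\begin{proof}[Proof of Lemma~\ref{lem:bw}]
Assume $N\ge1$, put $a:=\lfloor\sqrt{2N\ln s}\rfloor+1$, and call a
line \emph{fat} if it has more than $a$ literals. We prove the
following for all integers $b\ge0$, by induction on the size of a
set~$V$ of at most $N$ variables. If a formula~$G$ over~$V$, with
clauses of size at most~$k$, has a refutation over~$V$ with fewer than
$e^{ab/(2N)}$ fat lines, then it has one over~$V$ of width at most
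$a+b+k$. The lemma is the case $b=a$.

If no line is fat we are done. Otherwise $b\ge1$, and some literal~$z$
occurs in at least a fraction $a/(2N)$ of the fat lines. Let $G_1$ and
$G_0$ be obtained from~$G$ by making $z$ true and false. Making $z$
true leaves fewer than $e^{a(b-1)/(2N)}$ fat lines, so by induction
$G_1$ has a refutation of width at most $a+b-1+k$. Adding $\neg z$ to
all its lines gives a proof of $\neg z$ from~$G$ of width at most
$a+b+k$. Cutting $\neg z$ with the clauses of~$G$ that contain~$z$, we
obtain all clauses of~$G_0$. Making $z$ false creates no fat lines, so
by induction $G_0$ has a refutation of width at most $a+b+k$.
Appending it completes a refutation of~$G$.
\end{proof}

\end{document}
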